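# Exact induced action in the 4D-2D projection of lightlike Myers-Pospelov QED

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the scalar action induced by fermions in the two-dimensional projection of Myers-Pospelov QED. Previously only its leading Lorentz-violating term had been calculated. For a lightlike preferred vector $n$ we obtain the quadratic one-loop action in closed form, at all momenta and to all orders in the Lorentz-violating coupling. We also obtain the three-derivative action to all orders in the fields. Both calculations give the Myers-Pospelov coefficient $\tilde e^2g'/6\pi m^2$, twice the published value. For $n^2\neq0$ we find the remaining first-order terms, one of which diverges. Integrating over transverse momenta gives the complete one-loop photon self-energy of the lightlike 4D theory, exact in both fermion couplings. Finally, we show that for lightlike $n$ the 2D theory needs no Lorentz-violating counterterm at any loop order, and that the 4D theory is renormalizable despite its dimension-5 operators.

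## I. Introduction

The dimension-5 operators of Myers and Pospelov [1] add cubic terms to the dispersion relations of photons and electrons. Their loop effects matter because they transfer Lorentz violation between sectors and can generate operators of lower dimension [2,3].

Brito, Guimaraes, Passos, Sampaio and Wotzasek [4] projected this theory onto two dimensions, where the transverse gauge fields become two scalars. They found that the projected fermions induce a scalar Myers-Pospelov term with coefficient $\tilde e^2g'/12\pi m^2$. Their calculation is of first order in the coupling $g'$, second order in the fields and third order in derivatives, and it discards terms containing $n^2$. Projected models were later used to study solitons [5] and the Casimir effect [6].

In four dimensions the photon term has been induced from several fermion couplings [7]. The work closest to ours is that of Mariz, Nascimento, Petrov and Reyes [8]. They computed the photon self-energy to first order in the axial Myers-Pospelov coupling and treated the theory as nonrenormalizable. One-loop results to all orders in Lorentz violation exist for operators of dimension three and four [9,10]. We know of none for the Myers-Pospelov operators.

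We consider the Lagrangian

$$
\mathcal L=-\tfrac14F_{\mu\nu}F^{\mu\nu}+g\,\varepsilon^{\mu\nu\rho\sigma}n_\mu\big[(n\cdot\partial)^2\partial_\nu A_\rho\big]A_\sigma+\bar\psi\big[i\Gamma^\mu D_\mu-M+(n\cdot D)^2\,n_\mu\Gamma^\mu(g_1+g_2\Gamma_5)\big]\psi ,\tag{1}
$$

with $D_\mu=\partial_\mu+ieA_\mu$, signature $(+,-,-,-)$ and $\varepsilon^{0123}=1$. The model of Ref. [4] has $g_1=0$ and ordinary derivatives in the last term. Making them covariant does not change the projected scalar sector.

Except in Sec. IV C we take $n^2=0$, the case in which the terms discarded in Ref. [4] vanish. The fermion operator then acts on the loop momentum as a shear with unit Jacobian, and this lets us sum all of its insertions.

The paper is arranged as follows. Sections II and III project the gauge and fermion sectors. Section IV derives the induced 2D action, whose main formulas are (15), (16) and (25). Section V sums the projected modes and gives the 4D self-energy (30). Section VI treats higher loops, and Sec. VII concludes.

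## II. 4D-2D projection: gauge field sector

Let $A_\mu$ be independent of $x^1,x^2$ and let $n$ lie in the $(x^0,x^3)$ plane. Write $A_1=\phi$, $A_2=\chi$ and $a=\phi+i\chi$. Up to a total derivative, the photon part of (1) becomes

$$
\tfrac12F_{03}^2+\tfrac12(\partial\phi)^2+\tfrac12(\partial\chi)^2+2g\,\mathcal O,\qquad \mathcal O=\varepsilon^{ij}n_i\big[(n\cdot\partial)^2\chi\big]\partial_j\phi ,\tag{2}
$$

where $i,j\in\{0,3\}$ and $\varepsilon^{03}=1$. The operator $\mathcal O$ is the scalar Myers-Pospelov term.

For lightlike $n$ we choose $n^\mu=(1,0,0,1)$ and use the coordinates $u=(x^0+x^3)/2$ and $v=(x^0-x^3)/2$. Then

$$
\partial_u=n\cdot\partial=\partial_0+\partial_3,\qquad \partial_v=\partial_0-\partial_3,\qquad \mathcal O=\partial_u^2\chi\,\partial_u\phi .\tag{3}
$$

Likewise $p_{u,v}=p_0\pm p_3$, so that $p^2=p_up_v$ in 2D. For an external momentum $q$ we put $\nu=n\cdot q=q_u$. With $\phi(x)=\int_qe^{-iq\cdot x}\phi(q)$ and $\int_q=\int d^2q/(2\pi)^2$, we have $\int\mathcal O=-i\int_q\nu^3\phi(-q)\chi(q)$.

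The projection loses no information about the photon two-point function. The null rotations that fix $n$ bring any $q$ with $\nu\ne0$ to $q_1=q_2=0$. A gauge transformation then sets $n\cdot A=0$, which removes the extra vertices in $(n\cdot D)^2$.

## III. 4D-2D projection: fermion field sector

We keep the transverse momentum of the fermion, $\psi\propto e^{i(k_1x^1+k_2x^2)}$, and put $k=k_1+ik_2$. In the chiral representation, $\Gamma^0\Gamma^\mu=\mathrm{diag}(\bar\sigma^\mu,\sigma^\mu)$ and $\Gamma_5=\mathrm{diag}(-1,1)$ act on $(\psi_L,\psi_R)$. Group the four components as

$$\xi=(\psi_{R2},\psi_{L1}),\qquad \eta=(\psi_{R1},\psi_{L2}).$$

In the gauge $n\cdot A=0$, each transverse mode has the Lagrangian

$$
\mathcal L_k=i\eta^\dagger\partial_u\eta+\xi^\dagger\big(i\partial_v-eA_v+2\hat g\,\partial_u^2\big)\xi-\xi^\dagger\mathcal M\eta-\eta^\dagger\mathcal M^\dagger\xi ,\tag{4}
$$

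where

$$
\mathcal M=\begin{pmatrix}k+ea&M\\ M&-\bar k-e\bar a\end{pmatrix},\qquad \hat g=\mathrm{diag}(g_R,g_L),\qquad g_{R,L}=g_1\pm g_2 .\tag{5}
$$

At $a=0$ the matrix $\mathcal M_0$ obeys $\mathcal M_0\mathcal M_0^\dagger=\mu^2$, with $\mu^2=|k|^2+M^2$.

For $M=0$ the two chiralities decouple. Setting $A_v=0$, $k=m>0$ and $g'=g_R$, the right-handed part is

$$
\mathcal L_{2D}=\bar\psi\big[i\gamma^i\partial_i-m+g'(n\cdot\partial)^2\gamma^in_i-\tilde e(\phi+i\gamma_5\chi)\big]\psi .\tag{6}
$$

Here $\psi=(\eta,\xi)$ has two components, $\gamma^0=\sigma^1$, $\gamma^3=-i\sigma^2$ and $\gamma_5=\sigma^3$. The coupling $\tilde e$ is $e$ divided by the square root of the transverse area. This is the model of Ref. [4], and the mass introduced there by hand can be read as a transverse momentum.

## IV. Induced scalar effective theory in 2D

We regulate the fermion determinant with Pauli-Villars fields of masses $M_j$, weights $c_j$ and unchanged couplings. The physical field is $j=0$, with $c_0=1$. We impose $\sum_jc_jM_j^l=0$ for $0\le l\le N$, with $N$ as large as each order requires, and define $\ln\Lambda^2=-\sum_{j\ge1}c_j\ln M_j^2$.

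### A. The loop integrals

Allow the two lines of the loop to have different couplings $g_s$ and $g_t$, and define

$$
\begin{aligned}
P&=p-g_t(n\cdot p)^2n, & D&=P^2-\mu^2,\\
P'&=p+q-g_s\big(n\cdot(p+q)\big)^2n, & D'&=P'^2-\mu^2 .
\end{aligned}\tag{7}
$$

For lightlike $n$ this gives $P_u=p_u$ and $P_v=p_v-2g_tp_u^2$.

We expand in the couplings, Wick rotate at spacelike $q$, and integrate each term over a centered disc of radius $\mathcal R\to\infty$. This prescription is linear, so it can be applied term by term to the convergent regulated sum.

We first control surface terms. Assign boost weight $+1$ to each lower index $u$ and $-1$ to each lower index $v$. Consider a coefficient of the expansion with mass dimension $d$ and weight $w\ge0$. At large $p$ it is a series in $p_u^\alpha p_v^\beta$ times nonnegative powers of $\nu$, $q_v$ and $\mu$. The angular average keeps only $\alpha=\beta$. At least $w$ powers of $\nu$ must then carry the weight, so the average is $O(|p|^{d-w})$.

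Our integrands have $d-w\le-2$ at zeroth order, and each power of a coupling adds 1 to $d$ and 3 to $w$. Terms of order $r\ge1$ therefore converge. The same counting bounds the surface term of a total derivative by $O(\mathcal R^{-2r})$. At $r=0$ the divergence is at most logarithmic, so constant shifts of $p$ are allowed at every order.

If $h$ is a polynomial proportional to the couplings, then

$$
F\big(p_u,p_v+h(p_u)\big)-F(p_u,p_v)=\sum_{l\ge1}\frac1{l!}\frac{\partial^l}{\partial p_v^l}\big(h^lF\big)\tag{8}
$$

integrates to zero order by order. Such shears are thus allowed changes of variable.

Use $P$ as the integration variable. The difference $Q=P'-P$ depends on $P$ only through $P_u$, and $Q_u=\nu$. With $\bar x=1-x$,

$$
xD+\bar xD'=\ell^2-\mu^2+x\bar xQ^2,\qquad P=\ell-\bar xQ,\qquad P'=\ell+xQ .\tag{9}
$$

The map $P\mapsto\ell$ is a shift followed by a shear. In the new variable,

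$$Q^2=q^2-2\nu\big[g_s(\ell_u+x\nu)^2-g_t(\ell_u-\bar x\nu)^2\big].$$

The angular average keeps equal powers of $\ell_u$ and $\ell_v$. If the numerator contains no $\ell_v$, we may therefore set $\ell_u=0$ everywhere except in $\ell^2$. Define

$$
Q^2_{st}=q^2-2\nu^3\big(g_sx^2-g_t\bar x^2\big),\qquad \Delta_{st}=\mu^2-x\bar x\,Q_{st}^2-i0 .\tag{10}
$$

Dropping the labels, and using $\int_\ell(\ell^2-\Delta)^{-2}=i/4\pi\Delta$, we find

$$
\int_p\frac1{DD'}=\frac i{4\pi}\int_0^1\frac{dx}\Delta,\qquad \int_p\frac{P_uP'_u}{DD'}=-\frac{i\nu^2}{4\pi}\int_0^1dx\,\frac{x\bar x}\Delta .\tag{11}
$$

The numerator $P'_uP_v=(\ell_u+x\nu)(\ell_v-\bar xQ_v)$ contains the term $x\nu\ell_v$, which selects the part of the denominator linear in $\ell_u$. Since $\int_\ell2\ell^2(\ell^2-\Delta)^{-3}=i/4\pi\Delta$,

$$
\int_p\frac{P'_uP_v}{DD'}=\frac i{4\pi}\int_0^1dx\left[1-\ln\frac{\mathcal R^2}\Delta+\frac{x\nu\,\partial_{\ell_u}\Delta-x\bar xQ^2}{\Delta}\right]_{\ell_u=0}.\tag{12}
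$$

Now $Q^2$ depends on $x$ and $\ell_u$ only through $\ell_u+x\nu$. Hence $\nu\partial_{\ell_u}\Delta=\partial_x\Delta+(1-2x)Q^2$. The terms $\ln\Delta+x\partial_x\ln\Delta$ integrate to $\ln\mu^2$, and we obtain

$$
\int_p\frac{P'_uP_v}{DD'}=C-\frac i{4\pi}\int_0^1dx\,\frac{x^2Q^2}\Delta,\qquad \int_p\frac{P_uP'_v}{DD'}=C-\frac i{4\pi}\int_0^1dx\,\frac{\bar x^2Q^2}\Delta .\tag{13}
$$

The second formula follows from the first by exchanging the two lines. The constant $C=\frac i{4\pi}[1-\ln(\mathcal R^2/\mu^2)]$ is independent of $q$ and of the couplings.

The series summed in (11) and (13) converge when $-q^2>2|\nu|^3\max(|g_s|,|g_t|)$. Analytic continuation in $q^2$ fixes the result at all other momenta, for couplings of any size.

### B. The exact quadratic action

For the model (6), put $\mu=m$ and $g_s=g_t=g'$. In the basis $(\eta,\xi)$ the inverse kinetic matrix and the vertex are

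$$
G=\frac1D\begin{pmatrix}P_v&m\\ m&P_u\end{pmatrix},\qquad V=\tilde e\begin{pmatrix}0&\bar a\\ a&0\end{pmatrix}.
$$

The quadratic part of $-i\,\mathrm{Tr}\ln(G^{-1}-V)$ is

$$
S_2=\frac i2\mathrm{Tr}(GV)^2=i\tilde e^2\int_q\int_p\frac{P'_uP_v\,|a(q)|^2+m^2\big(|\phi(q)|^2-|\chi(q)|^2\big)}{DD'} ,\tag{14}
$$

where $|a(q)|^2=|\phi|^2+|\chi|^2+i[\phi(-q)\chi(q)-\chi(-q)\phi(q)]$.

Here $Q^2=q^2-\zeta(2x-1)$, with $\zeta=2g'\nu^3$. It is unchanged when $q\to-q$ and $x\to\bar x$ together. In (13), the part of $x^2$ symmetric under $x\to\bar x$ therefore gives the diagonal terms, and the antisymmetric part $(2x-1)/2$ gives the mixing. Because $\Delta=m^2$ at both endpoints, $\int_0^1dx\,\partial_x\ln\Delta=0$, which reads

$$\int_0^1dx\,\frac{(2x-1)Q^2}\Delta=-2\zeta\int_0^1dx\,\frac{x\bar x}\Delta .$$

Up to scalar mass terms independent of $q$ and $g'$, we arrive at

$$
S_2=\int_q\left\{\frac{\tilde e^2}{8\pi}\int_0^1dx\,\frac{(Q^2-4m^2)|\phi|^2+Q^2|\chi|^2}{m^2-x\bar xQ^2-i0}-i\lambda(q)\,\nu^3\phi(-q)\chi(q)\right\},\tag{15}
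$$

$$
\boxed{\ \lambda(q)=\frac{\tilde e^2g'}{\pi}\int_0^1\frac{x\bar x\,dx}{m^2-x\bar x\big[q^2-2g'\nu^3(2x-1)\big]-i0}\ }\tag{16}
$$

Thus $\lambda(q)$ is the exact one-loop form factor of $\mathcal O$. The integral is elementary. If the cubic $c(y)=4m^2-(1-y^2)(q^2-\zeta y)$ has distinct roots $y_j$, then

$$
\lambda(q)=\frac{\tilde e^2g'}{2\pi}\sum_{j=1}^3\frac{1-y_j^2}{c'(y_j)}\ln\frac{y_j-1}{y_j+1}.\tag{17}
$$

At low momentum we obtain the local term $\lambda_0\mathcal O$, with

$$
\lambda_0=\frac{\tilde e^2g'}{6\pi m^2}.\tag{18}
$$

This is twice the value in Ref. [4]. Section IV D derives it independently, and Sec. V checks it against the known 4D divergence.

The exact result also shows where the local approximation fails. On the light cone $q^2=0$,

$$\lambda=\lambda_0\left[1+\frac{\zeta^2}{210\,m^4}+\dots\right].$$

Since $\max|x\bar x(2x-1)|=1/6\sqrt3$, this series has radius of convergence $|\zeta|=6\sqrt3\,m^2$. Beyond that point $\lambda$ has an imaginary part, because the scalar can decay into a fermion pair.

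Reference [4] argued that the local term survives as $m\to0$. For $-q^2>|\zeta|$ and fixed $\tilde e$, Eq. (16) gives instead the nonlocal limit

$$
\lambda(q)\to\frac{\tilde e^2}{4\pi\nu^3}\ln\frac{q^2-2g'\nu^3}{q^2+2g'\nu^3}.\tag{19}
$$

If $\tilde e/m$ is held fixed, as in Ref. [4], then $\lambda(q)\to0$ at these momenta.

### C. The terms containing $n^2$

Equation (14) holds for any $n$ in the plane. With $p\wedge q=\varepsilon^{ij}p_iq_j$, its mixing term is $\int_q\Pi_{\phi\chi}\,\phi(-q)\chi(q)$, where

$$
\Pi_{\phi\chi}=-2\tilde e^2\int_p\frac{P\wedge P'}{DD'} .\tag{20}
$$

At first order in $g'$ this is a pseudoscalar cubic in $n$. Since $(n\wedge q)^2=\nu^2-n^2q^2$, it has the form $(n\wedge q)[A(q^2)\nu^2+B(q^2)n^2]$. The lightlike result (16) determines $A$.

To find $B$, take $\nu=0$. Then $P'=P+q$ and, to first order, $d^2p=(1+2g'n^2\,n\cdot P)\,d^2P$. With $\Delta_0=m^2-x\bar xq^2$, the regulated integral is

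$$
\int_p\frac{P\wedge P'}{DD'}=2g'n^2\int_0^1dx\int_\ell\frac{(n\cdot\ell)(\ell\wedge q)}{(\ell^2-\Delta_0)^2}=-\frac{ig'n^2}{4\pi}(n\wedge q)\int_0^1dx\ln\frac{\Lambda^2}{\Delta_0}.
$$

For arbitrary $n$ and $q$, to first order in $g'$, we conclude that

$$
\Pi_{\phi\chi}=-\frac{i\tilde e^2g'}\pi(n\wedge q)\int_0^1dx\left[\frac{x\bar x\,\nu^2}{\Delta_0}-\frac{n^2}2\ln\frac{\Lambda^2}{\Delta_0}\right].\tag{21}
$$

Through three derivatives, the induced mixing Lagrangian is

$$
\varepsilon^{ij}n_i\partial_j\phi\left[\frac{\tilde e^2g'n^2}{2\pi}\ln\frac{\Lambda^2}{m^2}+\lambda_0\Big((n\cdot\partial)^2-\tfrac12n^2\Box\Big)\right]\chi .\tag{22}
$$

The first term is the one-derivative operator studied in Ref. [11]. Its coefficient diverges, so the induced Lorentz violation is finite only for lightlike $n$.

### D. All orders in the fields

Return to $n^2=0$. A defect involves large excursions of the fields, so the quadratic action is not enough to describe it. Write

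$$\Phi=m+\tilde e(\phi+i\chi)=m\,e^{\sigma+i\theta},$$

and assume $\Phi\ne0$.

By boost covariance, a term of order $g'^r$ in the derivative expansion has $3r$ more factors of $\partial_u$ than of $\partial_v$. The three-derivative term is therefore linear in $g'$ and contains only $\partial_u$. It is determined by backgrounds $\Phi(u)$, and by (4) it equals $2g'\langle\xi^\dagger\partial_u^2\xi\rangle$ evaluated at $g'=0$.

On such a background, introduce $w(u)$ with $dw/du=|\Phi|^2/m^2$, and put $\xi=(\Phi/m)\hat\xi$. At $g'=0$ the action becomes that of a free fermion $(\eta,\hat\xi)$ of mass $m$ in the coordinates $(w,v)$. The Feynman boundary condition is preserved, since it depends only on the sign of the conserved momentum $p_v$.

The free correlator $\langle\hat\xi^\dagger(0)\hat\xi(x)\rangle$ equals $-\frac i{2\pi}\partial_wK_0(m\sqrt{-x^2})$, where $x^2=4wv$. It tends to $i/4\pi w$ as $v\to0$. At equal $v$ and $u_\pm=u\pm\epsilon/2$ we thus have, exactly,

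$$
\langle\xi^\dagger(u_-)\xi(u_+)\rangle=\frac i{4\pi}\,\frac{\bar\Phi(u_-)\Phi(u_+)}{\int_{u_-}^{u_+}|\Phi|^2du}.\tag{23}
$$

With dots denoting $\partial_u$, the Taylor expansion of (23) is

$$
\frac i{4\pi\epsilon}\Big[1+\frac{\epsilon^2}6(\ddot\sigma-\dot\sigma^2)+O(\epsilon^4)\Big]\exp\Big[i\epsilon\dot\theta+\frac{i\epsilon^3}{24}\dddot\theta+O(\epsilon^5)\Big].\tag{24}
$$

With enough regulators, the regulated correlator is twice differentiable at coincident points, so it can be evaluated along this null line. The regulators obey (23) with $\Phi_j=M_j+\tilde ea$. They cancel the pole, and their other contributions vanish as $M_j\to\infty$.

Up to a total derivative, $\partial_{u_+}^2$ may be replaced by $\partial_\epsilon^2$. The coefficient of $\epsilon^2$ in (24) is

$$\frac1{24\pi}\Big[\dot\theta\,(\dot\theta^2+\dot\sigma^2-\ddot\sigma)-\tfrac14\dddot\theta\Big].$$

Multiplying by $4g'$ and dropping the total derivative, we obtain the complete three-derivative Lagrangian

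$$
\boxed{\ \mathcal L_3=\frac{g'}{6\pi}\,\dot\theta\,\big(\dot\theta^2+\dot\sigma^2-\ddot\sigma\big)=\frac{g'}{12\pi}\,\dot\theta\,\big(2\dot\theta^2-\{w,u\}\big)\ }\tag{25}
$$

where $\{w,u\}=2(\ddot\sigma-\dot\sigma^2)$ is the Schwarzian derivative.

The $\dot\theta^3$ term is the analogue of the band-curvature term in bosonization [12]. The appearance of a Schwarzian under point splitting is familiar from moving mirrors [13].

For small fields, $\sigma\simeq\tilde e\phi/m$ and $\theta\simeq\tilde e\chi/m$. Then $\mathcal L_3\simeq-\lambda_0\dot\chi\ddot\phi$, which equals $\lambda_0\mathcal O$ up to a total derivative. This confirms (18) without a momentum integral.

## V. Sum over the projected modes: the 4D self-energy

We now use (4) with arbitrary $M$, $g_R$ and $g_L$. Let $\hat P_v=p_v-2\hat gp_u^2$ and $\hat D=p_u\hat P_v-\mu^2$. Direct multiplication shows that the inverse kinetic matrix has the blocks

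$$
\begin{aligned}
G_{\xi\xi}&=p_u\hat D^{-1}, & G_{\xi\eta}&=\hat D^{-1}\mathcal M_0,\\
G_{\eta\xi}&=\mathcal M_0^\dagger\hat D^{-1}, & G_{\eta\eta}&=\mu^{-2}\mathcal M_0^\dagger\hat P_v\hat D^{-1}\mathcal M_0 .
\end{aligned}\tag{26}
$$

The vertices are $V_{\xi\xi}=eA_v$ and $V_{\xi\eta}=V_{\eta\xi}^\dagger=Y$, with $Y=e\,\mathrm{diag}(a,-\bar a)$. Rotation invariance removes the terms $aa$, $aA_v$ and their conjugates once we integrate over $k$.

The terms of $\frac i2\mathrm{Tr}(GV)^2$ quadratic in $Y$ are

$$
i\,\mathrm{Tr}(G_{\xi\xi}YG_{\eta\eta}Y^\dagger)+\tfrac i2\mathrm{Tr}(G_{\eta\xi}Y)^2+\tfrac i2\mathrm{Tr}(G_{\xi\eta}Y^\dagger)^2 .
$$

Their $\bar aa$ part is $\frac12\int_q\Pi_k|a(q)|^2$, with

$$
\Pi_k=2ie^2\int_p\left[\frac{|k|^2}{\mu^2}\left(\frac{P'_uP_v}{DD'}\Big|_{RR}+\frac{P_uP'_v}{DD'}\Big|_{LL}\right)+\frac{M^2}{\mu^2}\,\frac{P'_uP_v+P_uP'_v-2\mu^2}{DD'}\Big|_{RL}\right].\tag{27}
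$$

The labels give $(s,t)$ in (7). The term $-2\mu^2$ comes from the last two traces, and the rest from the first.

We insert (11) and (13), and use $\mu^2/\Delta=1+x\bar xQ^2/\Delta$. The result is

$$
\begin{aligned}
\Pi_k={}&\frac{e^2}{2\pi\mu^2}\int_0^1dx\left[|k|^2\left(\frac{x^2Q^2_{RR}}{\Delta_{RR}}+\frac{\bar x^2Q^2_{LL}}{\Delta_{LL}}\right)+M^2\frac{Q^2_{RL}}{\Delta_{RL}}\right]\\
&-\frac{e^2}\pi\frac{\partial}{\partial|k|^2}\Big(|k|^2\ln\frac{\mu^2}{\mathcal R^2}\Big).
\end{aligned}\tag{28}
$$

The weights $|k|^2x^2$, $|k|^2\bar x^2$ and $M^2$ are those of the light-front photon wave function [14].

For the longitudinal field, $F_{03}=-\frac12\partial_uA_v$. The second integral in (11) then gives $\frac12|F_{03}|^2$ times $\frac{e^2}\pi\sum_s\int_0^1dx\,x\bar x/\Delta_{ss}$.

It remains to integrate with $\int d^2k/(2\pi)^2=\frac1{4\pi}\int_{M^2}^\infty d\mu^2$ and to add the regulators, which now replace $M$. The total derivative in (28) drops out. The integral multiplying $M^2$ is

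$$
M^2\int_{M^2}^\infty\frac{z\,d\mu^2}{\mu^2(\mu^2-x\bar xz)}=\frac{M^2}{x\bar x}\ln\frac{M^2}{M^2-x\bar xz},
$$

and the regulators subtract its large-mass limit $z$. The other terms follow from $|k|^2/\mu^2=1-M^2/\mu^2$. Define

$$
W(z)=\frac{M^2}{x\bar x}\ln\frac{M^2}{M^2-x\bar xz}-z,\qquad H(z)=z\ln\frac{\Lambda^2}{M^2-x\bar xz}-W(z).\tag{29}
$$

The quadratic one-loop action has the momentum-space density $\frac12\Pi|a|^2+\frac12\Pi_L|F_{03}|^2$, where

$$
\boxed{
\begin{aligned}
\Pi(q)&=\frac{e^2}{8\pi^2}\int_0^1dx\,\Big[x^2H(Q^2_{RR})+\bar x^2H(Q^2_{LL})+W(Q^2_{RL})\Big],\\
\Pi_L(q)&=\frac{e^2}{4\pi^2}\sum_{s=R,L}\int_0^1dx\,x\bar x\ln\frac{\Lambda^2}{M^2-x\bar xQ_{ss}^2}.
\end{aligned}}\tag{30}
$$

The two helicities have self-energies $\Pi(q)$ and $\Pi(-q)$. By the last paragraph of Sec. II, Eq. (30) determines the whole polarization tensor at every four-momentum. It is exact in $g_1$ and $g_2$.

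At first order, $g_1$ drops out of $\Pi$, which becomes

$$
\Pi^{(1)}=-\frac{e^2g_2\nu^3}{12\pi^2}\left[\ln\frac{\Lambda^2}{M^2}+\frac25\frac{q^2}{M^2}+\frac9{140}\frac{q^4}{M^4}+\dots\right].\tag{31}
$$

Up to sign conventions and a scheme-dependent constant, this agrees with the lightlike case of Ref. [8]. The logarithm matches their Eq. (40), and the ratios $2/5$ and $9/140$ match the expansion of their Eq. (38), in the arXiv numbering.

The logarithm is also the sum of (18) over the transverse modes of both chiralities:

$$
\frac{e^2(g_R-g_L)}{6\pi}\int^\Lambda\frac{d^2k}{(2\pi)^2|k|^2}\simeq\frac{e^2g_2}{12\pi^2}\ln\Lambda^2 .
$$

The coefficient of Ref. [4] would give half of this.

All higher orders in (30) are finite. At $q^2=0$, for example, the second order is a helicity-independent term of dimension eight,

$$
\Pi^{(2)}=\frac{e^2\,(2g_1^2+3g_2^2)\,(n\cdot q)^6}{140\,\pi^2M^2}.\tag{32}
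$$

## VI. Higher loops

The finiteness found above extends to every loop order. Define the twist $\tau$ as mass dimension minus boost weight. The fields $\xi$ and $\eta$ have weights $+\frac12$ and $-\frac12$. Each Myers-Pospelov operator has weight 3. Its coupling has dimension $-1$ and compensating weight $-3$, so the coupling has twist 2.

Counting of this kind underlies the exact marginality of null deformations of conformal theories [15]. For a single insertion, the protection of the Myers-Pospelov operators from mixing into lower dimensions is known [1,2]. We treat any number of insertions.

We use the standard fact that, once subdivergences are subtracted, the divergence of a graph is polynomial in external momenta and masses [16]. We proceed by induction on the number of loops, using a regulator that is covariant when $n$ is transformed as a vector.

**Two dimensions.** Consider the fermions (6) together with the scalar part of (2), adding scalar masses to avoid infrared divergences. All fields and derivatives have $\tau\ge0$, while masses, the cutoff and $\tilde e$ have $\tau=1$. A counterterm has total twist 2. If it contains $r$ factors of $g$ or $g'$ and $l$ factors of $\tilde e$, then $2r+l\le2$.

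For $r\ge1$ this forces $l=0$. The only such loop graph is a vacuum graph, which cannot carry weight $3r$. Hence no Lorentz-violating counterterm occurs at any order. In particular, the induced Myers-Pospelov term is finite at every loop order after the ordinary Lorentz-invariant renormalization.

**Four dimensions.** We use a covariant linear gauge and dimensional regularization with the 't Hooft-Veltman $\Gamma_5$ [17], keeping $n$ four-dimensional. This preserves the vector Ward identities, four-dimensional covariance and rotations of the extra dimensions. The counterterms are therefore gauge invariant.

Up to total derivatives, an invariant local term is a polynomial in $\psi$, $\bar\psi$, $F$ and their covariant derivatives, plus Chern-Simons forms contracted with constant antisymmetric tensors [18]. The Chern-Simons forms have weight at most 1, so they cannot carry weight $3r$. With $b,c$ denoting transverse indices, the remaining building blocks have these twists:

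| $\tau$ | Building blocks |
|---|---|
| $0$ | $D_u$ |
| $1$ | $\xi$, $\xi^\dagger$, $F_{ub}$, $D_b$, $M$ |
| $\ge2$ | $\eta$, $\eta^\dagger$, $D_v$, all other components of $F$ |

A counterterm with $r$ Myers-Pospelov couplings has total twist 4, so its operator has

$$
\tau\le4-2r .\tag{33}
$$

For $r\ge1$ the operator must contain at least two fields. Indeed, a constant has weight zero, a term linear in $F$ is a total derivative, and fermions occur in pairs. Hence $\tau\ge2$, and no counterterm has $r\ge2$.

For $r=1$ the operator consists of exactly two fields of twist one and the derivatives $D_u$ needed to reach weight 3. It has no factor of $M$. The symmetric part of $F_{ub}\partial_uF_{uc}$ is a total derivative. Charge conservation, transverse rotations and integration by parts then leave only

$$
\xi^\dagger D_u^2\xi,\qquad \xi^\dagger\Gamma_5D_u^2\xi,\qquad \varepsilon^{bc}F_{ub}\,\partial_uF_{uc}.\tag{34}
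$$

These are the three Myers-Pospelov operators in (1). For $r=0$ the counterterms are those of QED. The Lagrangian thus keeps its form, which closes the induction.

We conclude that lightlike Myers-Pospelov QED is renormalizable to all orders in $e$, $g$, $g_1$ and $g_2$. In minimal subtraction, the running of $e$ and $M$ is that of ordinary QED, and the renormalization group equations for $(g,g_1,g_2)$ are exactly linear in these three couplings.

A cutoff has twist one, so the same counting excludes Lorentz-violating power divergences in any regulator with these symmetries. Equation (22) shows that the hypothesis $n^2=0$ cannot be dropped in two dimensions.

## VII. Conclusion

For a lightlike preferred vector, we have summed all insertions of the Myers-Pospelov fermion operator in the one-loop two-point functions. In the projected theory this replaces the leading local term of Ref. [4] by the form factor (16), corrects its coefficient to $\tilde e^2g'/6\pi m^2$, and determines its massless limit. Equation (25) extends the local term to fields of any size. In four dimensions, Eq. (30) extends the first-order self-energy of Ref. [8] to all orders in both fermion couplings. The twist bound (33) shows that the lightlike theory needs no operators beyond those in (1).

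The all-order statements concern lightlike $n$ and the expansion about the usual vacuum. For $n^2\ne0$ we have obtained only the first-order result (21). The nonperturbative stability of the theory is not addressed here.
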